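\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How does a black hole end in a phantom universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Test-fluid calculations predict that a black hole loses all its mass before the Big Rip is reached. Gao \emph{et al.} argued that backreaction may instead increase the mass and expose a naked singularity. We solve the full spherically symmetric initial value problem for a phantom scalar field with an exponential potential, up to the Big Rip, for an open set of black hole data. The data include large black holes for every $-3/2\le w<-1$, and black holes of any subextremal size when $w$ is close enough to $-1$. We prove that the event horizon is regular and complete, that no naked singularity forms, and that the mass decreases strictly to zero. The black hole and cosmological horizons do approach each other, but only asymptotically. The geometry between them tends to a Kantowski-Sachs solution, which fixes a universal final mass law, $M_bH\to[3(1-w)|1+3w|]^{-1/2}$.
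\end{abstract}

\maketitle

\section{Introduction}

Dark energy with a constant equation of state parameter $w<-1$ becomes denser as the universe expands, and drives it to a Big Rip at a finite time $t_{rip}$ \cite{caldwell}. Babichev, Dokuchaev and Eroshenko \cite{babi} showed that a black hole accreting such matter as a test fluid loses mass. Extrapolated to the Big Rip, their law for a scalar field gives $MH\to1/4$, where $H$ is the Hubble parameter. The black hole is then as large as the cosmological horizon, so the approximation fails. Gao, Chen, Faraoni and Shen \cite{gao} included the backreaction by using special exact metrics. In these the mass may increase, and the two apparent horizons merge and disappear before $t_{rip}$. They interpreted this as a violation of Cosmic Censorship.

Later work has clarified parts of the problem. The main metric of \cite{gao} needs a heat flux that is read off from the geometry, and its would-be horizon is in general singular \cite{thakurta}. Simulations show that phantom pulses shrink a black hole \cite{gg}, as the local area law for trapping horizons leads one to expect \cite{hayward}. For an ordinary scalar field, the backreaction on a Schwarzschild-de Sitter (SdS) black hole has been computed in slow-roll expansions \cite{cg,gkt,beyen}. None of these works follows a self-gravitating black hole to the Big Rip. The review \cite{chm} lists even the possibility of a self-similar final stage as unresolved, and we know of no theorem on the outcome for an asymptotically Friedmann-Robertson-Walker (FRW) universe.

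The aim of this paper is to prove such a theorem. We prescribe initial data instead of a metric, and make no approximation. The mass decreases, as in \cite{babi}, but with a different final law. The horizons approach each other, as in \cite{gao}, but they never meet and no singularity is exposed.

We set $c=G=1$. Section II gives the field equations and three reference solutions. Section III states the result and constructs the initial data. Sections IV and V control the evolution near the black hole and far from it, Sec.~VI completes the proof, and Sec.~VII discusses its scope.

\section{Field equations and reference solutions}

We take the action
\begin{equation}
\frac1{16\pi}\int d^4x\sqrt{-g}\,\left[{\cal R}+\partial_\mu\phi\,\partial^\mu\phi-2V\right],\qquad V=V_0e^{\lambda\phi},\quad V_0,\lambda>0 .
\end{equation}
Its FRW solution has
\begin{equation}\label{frw}
w=-1-\frac{\lambda^2}{3},\qquad H=\frac{2}{\lambda^2(t_{rip}-t)},\qquad V=\Big(3+\frac{\lambda^2}{2}\Big)H^2 .
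\end{equation}
For $ds^2=-\Omega^2du\,dv+r^2d\Omega_2^2$, the field equations are
\begin{align}
(r^2)_{uv}&=\tfrac12\Omega^2(r^2V-1), &
(\Omega^{-2}r_v)_v&=\tfrac12 r\Omega^{-2}\phi_v^2, \label{ee1}\\
\phi_{uv}+\frac{r_u\phi_v+r_v\phi_u}{r}&=\tfrac14\lambda\Omega^2V, &
(\ln\Omega^2)_{uv}&=\frac{\Omega^2+4r_ur_v}{2r^2}+\phi_u\phi_v, \label{ee2}
\end{align}
together with their images under $u\leftrightarrow v$. The Misner-Sharp mass is defined by $1-2M_{MS}/r=\nabla^\mu r\nabla_\mu r$.

We use the scalar field as time and measure lengths in units set by $V$:
\begin{equation}
\delta=\frac{2\lambda^2}{2+\lambda^2},\qquad \nu=1-\delta,\qquad
e^{\delta\psi}=\Big(1+\frac{\lambda^2}{2}\Big)V,\qquad R=e^z=e^{\delta\psi/2}r .
\end{equation}
This rescaling is suggested by generalized dimensional reduction \cite{ks}, with $-\delta$ extra dimensions. The range $-3/2\le w<-1$ is $0<\delta\le6/7$, and the Big Rip is $\psi=\infty$. Where $\nabla\psi$ is timelike, introduce the outgoing and ingoing null vectors $L=\psi_v^{-1}\partial_v$ and $\bar L=\psi_u^{-1}\partial_u$, and the variables
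\begin{equation}
P=Lz,\quad Q=\bar Lz,\quad h=\frac{e^{\delta\psi}\Omega^2}{4\psi_u\psi_v},\quad
\nabla_LL=(\nu+k)L,\quad \nabla_{\bar L}\bar L=(\nu+\bar k)\bar L .
\end{equation}
Thus $L\ln r=P-\delta/2$, $\bar L\ln r=Q-\delta/2$ and $-\partial_\mu\phi\,\partial^\mu\phi=\delta V/h$. The Klein-Gordon equation gives
\begin{equation}\label{om}
L\ln\psi_u=\bar L\ln\psi_v=\omega\equiv h+\delta-P-Q,\qquad [\bar L,L]=-\omega(L-\bar L).
\end{equation}
With $B=1-e^{-2z}$, the remaining equations become
\begin{align}
\bar LP&=h(B-P)+(P-\tfrac\delta2)(P-Q), \label{s1}\\
LP&=P-P^2+(P-\tfrac\delta2)k, \label{s2}\\
Lh&=h(\nu-h+k+P+Q), \label{s3}\\
\bar Lk&=-(2\omega+Q-\tfrac\delta2)k+h(P-B)+(2P+Q)(1-P)+\tfrac\delta2(P-Q), \label{s4}
\end{align}
and their mirror images under $(L,P,k)\leftrightarrow(\bar L,Q,\bar k)$. The first two are Eqs.~(\ref{ee1}), and the third follows from $\nu+k=L\ln(\Omega^2/\psi_v)$. Applying $\bar L$ to this identity and using the second of Eqs.~(\ref{ee2}) gives
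\[
\bar Lk+\omega(\nu+k)+L\omega+\omega^2=2he^{-2z}+2(P-\tfrac\delta2)(Q-\tfrac\delta2)+\delta(1-\tfrac\delta2),
\]
and eliminating $L\omega$ yields Eq.~(\ref{s4}). The system also makes sense at $\delta=0$, where it describes a vacuum metric with $\Lambda=1$ and a test field obeying $\Box\psi=-1$.

We will need one consequence. The function $F=-PQ/h$ satisfies
\begin{equation}\label{F}
LF=-(3F+B)P+\frac{\delta}{2h}\left[kQ-P(P+Q)\right],
\end{equation}
and the mirror equation. We write $X=(L-\bar L)/2$ for the vector tangent to the slices of constant $\psi$.

\subsection{A homogeneous solution}

Set $P=Q$ and $k=\bar k=\nu+2P-h$, and consider
\begin{equation}\label{ode}
\frac{dz}{d\psi}=P,\qquad \frac{dP}{d\psi}=h(B-P),\qquad \frac{dh}{d\psi}=2h(\nu+2P-h).
\end{equation}
All the field equations hold if $J\equiv P-P^2+(P-\delta/2)k-h(B-P)$ vanishes, and Eqs.~(\ref{ode}) imply $dJ/d\psi=-2hJ$. The fixed point $(z,P,h)=(0,0,\nu)$ is the Kantowski-Sachs solution
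\begin{equation}\label{KS}
ds^2=-d\tau^2+|\tau|^{-4/\lambda^2}dx^2+\frac{\lambda^4\tau^2}{4-\lambda^4}\,d\Omega_2^2,\qquad r^2V=\frac{2}{2+\lambda^2},\qquad \tau<0 .
\end{equation}
It is the phantom version of the Nariai metric; for non-phantom analogues see \cite{bh}. Its eigenvalues are $\gamma$, $-(\nu+\gamma)$ and $-2\nu$, where
\begin{equation}
\gamma^2+\nu\gamma=2\nu,\qquad \gamma>0,\qquad 1-\gamma=\beta\delta,\qquad \beta\equiv(1+\gamma+\nu)^{-1}.
\end{equation}
On the unstable manifold $J$ is bounded in the past, so $J=0$. We write this manifold as $P_0(z)$, $h_0(z)$, $k_0(z)$. These functions are smooth in $(z,\delta)$, and their slopes at $z=0$ are $\gamma$, $4\nu\beta$ and $2\beta\gamma$.

For $z>0$ the flow preserves $0<P<B$ and $\nu<h<\nu+2$. Hence $P_0$ is strictly increasing, and as $z\to\infty$
\begin{equation}\label{frwval}
(P_0,h_0,k_0)\to(1,\,3-\delta,\,0),
\end{equation}
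with derivatives tending to zero. These are the values for the FRW solution (\ref{frw}). The limit is a sink in the variables $(e^{-2z},P,h)$, so the convergence is uniform for $0\le\delta\le6/7$. Where $z>0$, we measure the distance of any solution from this one by
\begin{equation}\label{y}
y=\Big(\frac{P-P_0}{B},\ \frac{Q-P_0}{B},\ \frac{k-k_0}{B},\ \frac{\bar k-k_0}{B},\ h-h_0\Big).
\end{equation}

\subsection{The Schwarzschild-de Sitter solution}

Let $\delta=0$ and $0<\sigma<\sqrt{2/3}$, and put
\begin{equation}
f=1-\frac{2\mu}{R}-\frac{R^2}{3},\qquad \mu=\frac13-\frac{\sigma^2}{2}.
\end{equation}
The positive roots $R_b<1<R_c$ of $f$ solve $(R-1)\sqrt{(R+2)/3}=\mp\sigma$, so they are smooth in $\sigma$ down to $\sigma=0$. The stationary test field that is regular on both horizons was found in \cite{cg,gkt}. In our variables it is
\begin{equation}\label{sds}
\frac{RP}{h}=A-\chi,\quad \frac{RQ}{h}=-A-\chi,\quad h(A^2-\chi^2)=f,\quad 1+k=\frac{d(RP)}{dR},\quad 1+\bar k=\frac{d(RQ)}{dR},
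\end{equation}
where $\chi=\alpha/R^2-R/3$. The conditions $\chi(R_b)=A=-\chi(R_c)$ fix
\begin{equation}
A=\frac{R_c-R_b}{R_b^2+R_c^2},\qquad \alpha=\frac{2R_bR_c}{R_b^2+R_c^2}\,\mu<\mu .
\end{equation}
With $N=R+R_b+R_c$ and $D_i=R^2+3\alpha(R+R_i)/R_i^2$, this reads
\begin{equation}\label{sds2}
P=\frac{(R-R_b)N}{D_c},\qquad Q=\frac{(R-R_c)N}{D_b},\qquad h=\frac{3R^3N}{D_bD_c},\qquad \omega=h\Big(\frac13+\frac{2\alpha}{R^3}\Big).
\end{equation}
So $h$, $\omega$ and $P-Q$ are positive for all $R>0$. At $\sigma=0$, Eq.~(\ref{sds2}) solves Eqs.~(\ref{ode}) and is the homogeneous solution above. For $R\ge1$ the variables are smooth in $(\sigma,1/R)$, and their values at $R=\infty$ do not depend on $\sigma$. Therefore, for $z>0$ and $\sigma\le\sigma_1<\sqrt{2/3}$,
\begin{equation}\label{ysds}
|y|\le C\sigma e^{-z}/B\le C\sigma/z .
\end{equation}

\subsection{The limit of coinciding horizons}

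For a general solution with $P>0>Q$ on the curve $z=0$, define $\sigma(\psi)>0$ by $\sigma^2=F|_{z=0}$. For SdS this agrees with the parameter above. Now magnify the region between the horizons:
\begin{equation}
z=\sigma\xi,\qquad (P,Q,k,\bar k)=\sigma\,(p,q,\kappa,\bar\kappa),\qquad U=(p,q,h,\kappa,\bar\kappa).
\end{equation}
By definition $pq=-h$ at $\xi=0$. The tangent to this curve is $(P\bar L-QL)/(P-Q)$, so Eq.~(\ref{F}) gives the exact law
\begin{equation}\label{Gam}
\frac{d\sigma}{d\psi}=-\Gamma\sigma,\qquad \Gamma=\delta\,G,\qquad G=\frac{\kappa q^2-\bar\kappa p^2}{4h(p-q)}\bigg|_{\xi=0}.
\end{equation}
Where $p>q$ we use the coordinates $(\psi,\xi)$, in which
\begin{equation}
L=\partial_\psi+(p+\Gamma\xi)\partial_\xi,\qquad \bar L=\partial_\psi+(q+\Gamma\xi)\partial_\xi .
\end{equation}
The right-hand sides of Eqs.~(\ref{s1}), (\ref{s2}) and (\ref{s4}) vanish when $z=P=Q=k=0$. Hence the equations for $U$ have coefficients that are smooth in $(\delta,\sigma)$ down to $\sigma=0$. At $\sigma=0$ they are
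\begin{equation}\label{lim}
\begin{aligned}
\bar Lp&=h(2\xi-p)-\tfrac\delta2(p-q)+\Gamma p,\qquad Lp=p-\tfrac\delta2\kappa+\Gamma p,\qquad Lh=h(\nu-h),\\
\bar L\kappa&=-(2\omega-\tfrac\delta2-\Gamma)\kappa+h(p-2\xi)+2p+q+\tfrac\delta2(p-q),
\end{aligned}
\end{equation}
with $\omega=h+\delta$. They have the stationary solution
\begin{equation}\label{kink}
p,q=\gamma\xi\pm\sqrt\nu,\qquad h=\nu,\qquad \kappa,\bar\kappa=2\beta\,(\gamma\xi\pm2\sqrt\nu),\qquad G=\beta .
\end{equation}
Its light rays move with the speeds $\xi\pm\sqrt\nu$.

The rescaled SdS solution extends smoothly to $\sigma=0$, where it equals (\ref{kink}) with $\delta=0$. Equation (\ref{sds}) gives $k/P^2-\bar k/Q^2=4A(\mu-\alpha)/f^2$, and hence
\begin{equation}\label{Gsds}
G=\frac{\mu-\alpha}{2\sigma^2}>0\qquad\text{for SdS},
\end{equation}
which tends to $1/3$ as $\sigma\to0$.

Fix $\sigma_1<\sqrt{2/3}$. We now have a stationary solution $U_*(\delta,\sigma;\xi)$ at each point of the compact set
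\begin{equation}
K=\{\delta=0,\ 0\le\sigma\le\sigma_1\}\cup\{\sigma=0,\ 0\le\delta\le6/7\}.
\end{equation}
Off $K$ we define the comparison function $U_*(\delta,\sigma)=U_*(\delta,0)+U_*(0,\sigma)-U_*(0,0)$.

\section{A class of cosmological black holes}

Consider smooth initial data on a slice of constant $\phi$. By the scaling symmetry we may take it to be $\psi=0$. On this slice $z$ increases from $-\sigma Y$ to infinity. We call the data \emph{admissible} if they solve the constraints and
\begin{align}
&0<\delta\le6/7,\qquad 0<\sigma\le\sigma_1,\qquad \delta\sigma<\eta, \label{H1}\\
&\|U-U_*(\delta,\sigma)\|_{C^3(|\xi|\le Y)}<\eta, \label{H2}\\
&\sup\nolimits_{z\ge\sigma Y}|y|<\theta . \label{H3}
\end{align}
The last two conditions are open. The first allows any $w\in[-3/2,-1)$ if $\sigma$ is small. Since $\sigma_1$ is arbitrary, it also allows any initial mass $\mu=M\sqrt\Lambda\in(0,1/3)$ if $|1+w|$ is small enough, depending on $\mu$. Here $\Lambda=(1+\lambda^2/2)V$.

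\medskip
\noindent\textbf{Theorem.} \emph{For each $\sigma_1<\sqrt{2/3}$ there are $Y,\theta,\eta>0$ such that admissible data exist whenever $\delta\sigma$ is small enough, and all admissible data evolve as follows.}

\emph{(a) There is an event horizon ${\cal H}_b$ with future complete generators. On and outside ${\cal H}_b$ the solution is smooth for all finite $V$, and the curvature in the rest frame of $\phi$ is bounded by a constant times $V$. Every future inextendible causal curve that stays there reaches $V=\infty$, and timelike curves do so in finite proper time. Along each outgoing light ray outside ${\cal H}_b$, the variables tend to the FRW values (\ref{frwval}).}

\emph{(b) The radius $r_b$ of ${\cal H}_b$ and its Misner-Sharp mass are strictly decreasing, and}
\begin{equation}\label{main}
r_b^2\,V\to\frac{2}{2+\lambda^2},\qquad \frac{2M_{MS}}{r_b}\to\frac{4}{4-\lambda^4}.
\end{equation}

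\emph{(c) The past of ${\cal H}_b$ is bounded by a cosmological horizon ${\cal H}_c$, whose radius at the same $\psi$ satisfies $r_c>r_b$ and}
\begin{equation}\label{ratio}
\ln(r_c/r_b)=e^{-(1-\gamma)\psi+o(\psi)} .
\end{equation}
\emph{Between the two horizons, the variables converge uniformly to those of the solution (\ref{KS}).}

\emph{(d) Every slice contains apparent horizons of both kinds, $Lr=0$ and $\bar Lr=0$, outside ${\cal H}_b$. Their radii, divided by $r_b$, all tend to the same constant.}
\medskip

The constants are chosen in the following order. Lemma 3 below provides $\theta$. We then take $Y$ large, so that the horizons of every $U_*$ on $K$ lie in $|\xi|<Y-1$, and so that the bounds $|y|\le C/Y$ met below, with $C$ independent of $Y$, are less than $\theta/2$. Finally we take $\eta$ small.

We first construct the data. Put $s=(P+Q-\delta)/2$, $D=P-Q>0$ and $k,\bar k=k_+\pm k_-$, and let a prime denote $d/dz$. The radial line element is $2\sqrt h\,dz/D$, and the normal derivative of $\phi$ is $\delta/(\lambda\sqrt h)$. The angular and radial extrinsic curvatures are $s/\sqrt h$ and $(\nu+k_++\omega)/(2\sqrt h)$.

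The constraints say that $2X=L-\bar L=D\,d/dz$, acting on $h$, $P$ and $Q$, is consistent with Eqs.~(\ref{s1})--(\ref{s3}). This gives
\begin{equation}\label{con1}
k_-=\frac{Dh'}{2h},\qquad k_+=2s'-\frac{sh'}{h}+4s-\nu-h,
\end{equation}
\begin{equation}\label{con2}
Z'+3Z=\Big(1-\frac\delta2\Big)\Big(1-\frac{\delta}{2h}\Big)-e^{-2z},\qquad Z\equiv\frac{s^2-D^2/4}{h}.
\end{equation}
We solve these on $-\sigma Y\le z\le z_1+1$, with $z_1$ large, in two ways.

For small $\sigma$, take
\begin{equation}
s=P_0-\delta/2,\qquad h=h_0,\qquad D=2\sigma\sqrt{h_0}\,e^{-3z/2}.
\end{equation}
Because $J=0$, the function $(P_0-\delta/2)^2/h_0$ solves Eq.~(\ref{con2}) and $k_+=k_0$. Our $Z$ differs from this function by $\sigma^2e^{-3z}$, so it is also a solution. As $\sigma\to0$, $U$ converges smoothly to (\ref{kink}), uniformly in $\delta$. Moreover $|y|\le C\sigma/z\le C/Y$ for $z\ge\sigma Y$.

For $\sigma$ bounded away from zero, take $P+Q$, $h$ and $D(0)$ from the SdS solution, and solve the linear equation (\ref{con2}) for $D^2$. As $\delta\to0$ the result converges smoothly to SdS, for which Eq.~(\ref{ysds}) holds.

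In both cases $(s,D,h)$ is $C^1$-close to $(1-\delta/2,0,3-\delta)$ on $[z_1,z_1+1]$. On this interval, interpolate $h$ to $3-\delta$ and $D$ to $2\sqrt{3-\delta}\,e^{-z}$, and keep these expressions beyond it. Solve Eq.~(\ref{con2}) forward from $z_1$, and set $s=\sqrt{hZ+D^2/4}$. Equation (\ref{con2}) is damped in this direction, so $Z$ stays $C^1$-close to $(1-\delta/2)^2/(3-\delta)$. Thus $|y|<\theta/2$ for $z\ge z_1$ if $z_1$ is large, and the data are admissible. At large radius the slice is exactly flat, and its extrinsic curvature is that of the FRW universe up to $O(r^{-3})$.

\section{Evolution near the black hole}

We call the region $|\xi|\le Y$ the \emph{strip}, and define
\begin{equation}
d(\psi)=\max_{|\xi|\le Y}\big|U-U_*(\delta,\sigma(\psi))\big| .
\end{equation}
The following inequalities hold for $U_*$ on $K$, by Eqs.~(\ref{sds2}), (\ref{kink}) and (\ref{Gsds}). By compactness they hold uniformly whenever $d\le\epsilon_0$ and $\delta\sigma$ is small:
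\begin{equation}\label{ineq}
\begin{gathered}
h,\quad \omega,\quad p-q,\quad 2\omega-\tfrac\delta2-\Gamma,\quad G\ \ \ge c>0;\\
p+\Gamma\xi\ \text{ and }\ q+\Gamma\xi\ \text{ have the sign of $\xi$ at }\xi=\pm Y;\\
p+\Gamma\xi>0\ \text{ for }\xi\ge0,\qquad q<0\ \text{ for }\xi\le0 .
\end{gathered}
\end{equation}
The edges of the strip are therefore spacelike, and light rays can only leave it. Also $\sigma$ decreases, so condition (\ref{H1}) is preserved.

As long as $d\le\epsilon_0$, derivatives are bounded independently of time. This is a form of the red-shift effect \cite{dr}. By Eq.~(\ref{s4}), $\hat\kappa=R\kappa$ satisfies
\[
\bar L\hat\kappa+(2\omega-\tfrac\delta2-\Gamma)\hat\kappa=\text{a smooth function of }(\delta,\sigma,\xi,p,q,h).
\]
By Eqs.~(\ref{s1})--(\ref{s3}), $Xp$, $Xq$ and $Xh$ are smooth functions of $(\delta,\sigma,\xi,U)$. Since $[\bar L,X]=-\omega X$, the function $X^m\hat\kappa$ obeys a transport equation with damping $2\omega-\delta/2-\Gamma+m\omega$. Its source contains at most $m-1$ derivatives of $\kappa$ and $\bar\kappa$. The same holds for $\bar\kappa$.

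Induction bounds $X^mU$ for $m\le3$, and the equations then bound the $\psi$ derivatives. So $U$ is uniformly bounded in $C^3$. Higher derivatives are bounded in the same way in terms of their initial values, and the smooth solution continues as long as $d\le\epsilon_0$.

We next show that $d$ stays small. The method is compactness combined with a rigidity statement, a strategy familiar from the stability theory of solitons \cite{mm}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\epsilon_0$ be small and $(\delta,\sigma)\in K$. Suppose that $U$ solves the rescaled system, including the commutator in Eq.~(\ref{om}), on the strip for all $\psi\le0$. If $U$ is bounded in $C^2$ and $d\le\epsilon_0$, then $U=U_*$.}
\medskip

\emph{The case $\sigma=0$.} By Eq.~(\ref{lim}), $h$ depends only on $\psi$ and obeys $dh/d\psi=h(\nu-h)$. It stays near $\nu$ in the past, so $h=\nu$ and $\omega=1$. The commutator then provides a coordinate $x$ with $L,\bar L=\partial_\psi\pm e^{-\psi}\partial_x$. Put
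\[
{\cal E}=\exp\Big(-\int_0^\psi\Gamma\,d\psi\Big)\le e^{(1-\gamma+C\epsilon_0)|\psi|},\qquad \Phi={\cal E}\xi .
\]
Then $L\Phi={\cal E}p$ and $\bar L\Phi={\cal E}q$. The first of Eqs.~(\ref{lim}) and its mirror image become linear:
\begin{equation}\label{coop}
\bar L(L\Phi)=2\nu\Phi-(\nu+\tfrac\delta2)L\Phi+\tfrac\delta2\bar L\Phi,\qquad
L(\bar L\Phi)=2\nu\Phi-(\nu+\tfrac\delta2)\bar L\Phi+\tfrac\delta2L\Phi .
\end{equation}
Equivalently, $\Phi_{\psi\psi}+\nu\Phi_\psi-e^{-2\psi}\Phi_{xx}=2\nu\Phi$.

Regarded as a transport system for $(\Phi,L\Phi,\bar L\Phi)$, Eq.~(\ref{coop}) has nonnegative off-diagonal coefficients and the positive solution $e^{\gamma\psi}(1,\gamma,\gamma)$. By comparison along light rays, for every solution $\Psi$ the quantity
\[
e^{-\gamma\psi}\max_{|\xi|\le Y}\max\big(\gamma|\Psi|,|L\Psi|,|\bar L\Psi|\big)
\]
is nonincreasing. Apply this to $\Psi=\Phi_{xx}=e^{2\psi}{\cal E}X^2\xi$. The quantity is at most $Ce^{(2-\gamma)\psi}{\cal E}$, which tends to zero as $\psi\to-\infty$. Hence $\Phi_{xx}=0$, and
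\[
\Phi=e^{\gamma\psi}(a_0+a_1x)+e^{-(\nu+\gamma)\psi}(b_0+b_1x).
\]
Now $\Phi_\psi-\gamma\Phi$ and its $X$ derivative are $O({\cal E})$. On the other hand,
\begin{equation}\label{gap}
\nu+2\gamma=\sqrt{\nu^2+8\nu}\ge\sqrt{57}/7>1 ,
\end{equation}
so $\nu+\gamma>1-\gamma+C\epsilon_0$. Letting $\psi\to-\infty$ gives first $b_1=0$ and then $b_0=0$.

It follows that $p,q=\gamma\xi\pm a_1e^{(\gamma-1)\psi}/{\cal E}$. The normalization $pq=-h$ at $\xi=0$ gives $p,q=\gamma\xi\pm\sqrt\nu$ and $\Gamma=1-\gamma$. Finally, the difference between $\kappa$ and its value in (\ref{kink}) is bounded and solves a homogeneous damped transport equation for all $\psi\le0$. It therefore vanishes, and likewise for $\bar\kappa$.

\emph{The case $\delta=0$, $\sigma>0$.} Now $\sigma$ is constant, and Eq.~(\ref{F}) integrates to $-R^2PQ/h=f$. By (\ref{ineq}), $P$ has the sign of $R-R_b$ and $Q$ has the sign of $R-R_c$. Equations (\ref{s2}) and (\ref{s3}) give
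\begin{equation}\label{kod}
L(RP/h)=\omega RP/h,\qquad \bar L(RQ/h)=\omega RQ/h .
\end{equation}
The metric is SdS, with Killing vector $R(P\bar L-QL)/(2h)$. The derivative of $\psi$ along this vector, $A=R(P-Q)/(2h)$, solves $\Box A=0$. In terms of $\Theta=R\,LA$ and $\bar\Theta=R\,\bar LA$, this reads
\begin{equation}\label{th}
\bar L\Theta=-\omega\Theta-P\bar\Theta,\qquad L\bar\Theta=-\omega\bar\Theta-Q\Theta .
\end{equation}
These equations can also be checked directly from $2h\Theta=R^2[h(P-B)-P^2+Q(1+k)]$.

By Eqs.~(\ref{kod}) and (\ref{th}), the form $(R/h)(Q\Theta^2\psi_v\,dv+P\bar\Theta^2\psi_u\,du)$ is closed. Hence
\begin{equation}
E(\psi)=\int_{R_b}^{R_c}\frac{P\bar\Theta^2-Q\Theta^2}{h(P-Q)}\,dR\ge0,\qquad
\frac{dE}{d\psi}=\frac{RQ\Theta^2}{h}\bigg|_{R_b}-\frac{RP\bar\Theta^2}{h}\bigg|_{R_c}\le0 .
\end{equation}
Since $E$ is bounded, it has a limit $E_-$ as $\psi\to-\infty$. Translate the solution from the distant past and extract a $C^1$ limit. This limit exists for all real $\psi$ and has $E\equiv E_-$, so it has $\Theta=0$ on $R=R_b$.

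For this limit, let $n(R)$ be the supremum of $|\Theta|$ over all times and over radii in $[R_b,R]$, where $R<R_c$. Outgoing rays traced backward stay in $[R_b,R]$. Since $\omega\ge c$, the second of Eqs.~(\ref{th}) gives $|\bar\Theta|\le Cn(R)$. Ingoing rays traced forward reach $R_b$ with nonzero speed, so the first equation gives $n(R)\le C\int_{R_b}^Rn\,dR$, with $C$ locally bounded for $R<R_c$. By Gronwall's inequality $n=0$, and so $E_-=0$.

By monotonicity $E\equiv0$ for the original solution, so $\Theta=\bar\Theta=0$ on $[R_b,R_c]$. Beyond either horizon, one family of backward rays reaches that horizon and the other moves toward it without crossing. The same two estimates therefore give $\Theta=\bar\Theta=0$ on the whole strip, and $A$ is constant.

For $\chi=-R(P+Q)/(2h)$, Eq.~(\ref{kod}) now says $d\chi=-(1+2\chi/R)\,dR$. Thus $\chi=\alpha/R^2-R/3$. The zeros of $P$ and $Q$ require $\chi(R_b)=A=-\chi(R_c)$, and with Eq.~(\ref{s2}) we recover Eq.~(\ref{sds}). This proves Lemma 1.

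\medskip
\noindent\textbf{Lemma 2.} \emph{For each $\epsilon\in(0,\epsilon_0]$ there is $\eta>0$ such that (\ref{H1}) and (\ref{H2}) imply that the solution exists on the strip for all $\psi\ge0$, with $d<\epsilon$. Moreover $\sigma\to0$ and $d\to0$ as $\psi\to\infty$.}
\medskip

Suppose that the first claim fails. Then there are solutions with $\eta_j\to0$ for which $d$ first equals $\epsilon$ at times $\psi_j$. Shift each $\psi_j$ to zero. By Eq.~(\ref{Gam}), $|d\sigma_j/d\psi|\le C\delta_j\sigma_j\le C\eta_j$. So along a subsequence $(\delta_j,\sigma_j)$ converges, locally uniformly in time, to a constant point of $K$.

By the $C^3$ bound, a further subsequence of the solutions converges locally in $C^2$. The limit has $d\le\epsilon$ and $d(0)=\epsilon$. If $\psi_j\to\infty$, this contradicts Lemma 1. Otherwise the limit equals $U_*$ at a finite initial time. Uniqueness, which follows from Gronwall's inequality along light rays, then makes it equal to $U_*$ at all later times. This is again a contradiction.

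For a fixed solution, $\Gamma\ge c\delta>0$, so $\sigma\to0$. Any sequence of translates from $\psi\to\infty$ then has a subsequence converging to a solution covered by Lemma 1. Hence $d\to0$, and Lemma 2 is proved.

\section{Evolution far from the black hole}

Outside the strip the solution follows the homogeneous orbit from the Kantowski-Sachs solution to the FRW universe.

\medskip
\noindent\textbf{Lemma 3.} \emph{There are $\theta,C,c>0$, independent of $\delta\le6/7$, with the following property. If $z>0$ and $|y|\le\theta$ on a piecewise smooth spacelike curve $\Sigma$, then the solution is smooth for all finite $\psi$ in the future domain of dependence of $\Sigma$, and}
\begin{equation}\label{ext}
|y|\le C\theta\,e^{-c(\psi-\psi_\Sigma)},\qquad cB\le P,Q\le CB .
\end{equation}
\emph{Here $\psi_\Sigma$ is the largest value of $\psi$ on the part of $\Sigma$ in the past of the point.}
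\medskip

Equations (\ref{s1}), (\ref{s3}) and (\ref{s4}) and their mirror images give, along $\bar L$ for $i=1,3$ and along $L$ for $i=2,4,5$,
\begin{equation}
\frac{dy_i}{d\psi}=\sum_jM_{ij}(z,\delta)\,y_j+O(|y|^2).
\end{equation}
The coefficients extend continuously to $0\le z\le\infty$, and the remainder is uniform. At $z=0$ this uses again the vanishing of the right-hand sides at $z=P=Q=k=0$. Writing $*$ for terms whose bounded coefficients do not matter, the linear parts at the two ends are
\begin{equation}
\begin{array}{c|c|c}
 & z=0 & z=\infty\\ \hline
y_1 & -(\nu+\frac\delta2+\gamma)y_1+(\frac\delta2-\gamma)y_2+*\,y_5 & -(2-\frac\delta2)y_1-(1-\frac\delta2)y_2\\[2pt]
y_3 & -(2-\frac\delta2+\gamma)y_3+*\,(y_1,y_2,y_5) & -(3-\frac\delta2)y_3+*\,(y_1,y_2)\\[2pt]
y_5 & -\nu y_5 & -(3-\delta)y_5+*\,(y_1,y_2,y_3)
\end{array}
\end{equation}
with mirror expressions for $y_2$ and $y_4$.

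At each end the matrix is block triangular, and its diagonal blocks are strictly diagonally dominant with negative diagonal. So near each end there are constant weights $W_i>0$ satisfying
\begin{equation}\label{W}
M_{ii}W_i+\sum_{j\ne i}|M_{ij}|W_j-P_0W_i'\le-3cW_i .
\end{equation}
Choose a compact interval $I\subset(0,\infty)$ outside which these weights work, and interpolate between them on $I$. Then multiply all weights by a bounded nondecreasing function that grows rapidly on $I$ and is constant near both ends. Since $P_0$ is bounded below on $I$, Eq.~(\ref{W}) now holds for all $z$, and the weights are bounded above and below.

Fix a point and work in its causal past. Choose $C_0$ with $C_0W_i>1$. At a first point where $|y_i|=C_0\theta W_i$, Eq.~(\ref{W}) makes $|y_i|/W_i$ strictly decreasing along the relevant ray, provided $\theta$ is small. This is impossible, so $|y|\le C\theta$. Since $cB\le P_0\le B$, the bounds on $P$ and $Q$ follow, and $z$ stays positive.

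The remainder is now $O(\theta|y|)$. Repeating the argument with the barrier $C_0\theta W_ie^{-c(\psi-\psi_\Sigma)}$ proves Eq.~(\ref{ext}). By Eq.~(\ref{om}), these bounds control $\psi_u$, $\psi_v$, $\Omega$ and $r$, and the first derivatives of $r$ and $\Omega$, on bounded ranges of $\psi$. The semilinear system (\ref{ee1})--(\ref{ee2}) therefore continues smoothly. This proves Lemma 3.

\section{Cosmic Censorship and the black hole mass}

We now join the two regions. On the edge $\xi=Y$, the vector $y$ is a continuous function of $(\delta,\sigma,U)$, including at $\sigma=0$. For $U=U_*$ on $K$ it satisfies $|y|\le C/Y<\theta/2$, by Eqs.~(\ref{ysds}) and (\ref{kink}). Taking $\epsilon$ and $\eta$ small in Lemma 2, we get $|y|<\theta$ on the whole edge.

Let $\Sigma$ be the union of this edge and the part $z\ge\sigma Y$ of the initial slice. It is spacelike, and Lemma 3 applies to it. Thus the solution is smooth for all $\psi\ge0$ on the outer side of the edge $\xi=-Y$. We call the future of $\Sigma$ the \emph{far region}.

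Along any causal curve in the far region, $dz/d\psi$ lies between $P$ and $Q$. By Eq.~(\ref{ext}), $z\to\infty$ along it. Furthermore,
\begin{equation}\label{yto0}
y\to0\quad\text{as }\psi\to\infty,\ \text{uniformly on }z\ge z_0,\ \text{for each }z_0>0 .
\end{equation}
Indeed, if $\psi-\psi_\Sigma$ stays bounded while $\psi\to\infty$, then the point is reached in bounded time from the edge, where $z=\sigma Y\to0$. Since $P,Q\le Cz$, this forces $z\to0$. Hence every causal curve in the far region approaches the FRW values and has $r\to\infty$.

\emph{The horizons.} The outgoing rays that leave the strip through $\xi=-Y$, and those that leave through $\xi=Y$, form two disjoint nonempty open sets. Some ray therefore stays in the strip forever.

This ray is unique. The separation of two outgoing rays, measured by the parameter of $X$, is $2\int\psi_u\,du$. By Eq.~(\ref{om}) and $\omega\ge c$, it grows exponentially while both remain in the strip. But the strip has bounded width in this parameter, because $X\xi=(p-q)/2\ge c/2$.

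Call this ray ${\cal H}_b$. Every outgoing ray outside it enters the far region, and no signal from inside can cross it. So ${\cal H}_b$ is the event horizon of the asymptotic FRW region. In the same way exactly one ingoing ray ${\cal H}_c$ stays in the strip. The ingoing rays inside ${\cal H}_c$ cross ${\cal H}_b$, so ${\cal H}_c$ bounds the past of ${\cal H}_b$. By (\ref{ineq}), $\xi<0$ on ${\cal H}_b$, since otherwise the ray would leave the strip. Similarly ${\cal H}_c$ cannot cross ${\cal H}_b$: at a crossing $\xi<0$ and $q<0$, so the ingoing ray would leave through $\xi=-Y$.

By Lemma 2, the speeds of the two families tend to $\xi\pm\sqrt\nu$, and $\Gamma\to1-\gamma$. The bounded trajectories therefore satisfy $\xi_b\to-\sqrt\nu$ and $\xi_c\to\sqrt\nu$. Since $\ln(r_c/r_b)=\sigma(\xi_c-\xi_b)$, Eq.~(\ref{ratio}) follows. As $\sigma\to0$, we have $(z,P,Q,h,k,\bar k)\to(0,0,0,\nu,0,0)$ uniformly on the strip. This proves part (c).

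\emph{Regularity.} The Ricci tensor is $Vg_{\mu\nu}-\partial_\mu\phi\,\partial_\nu\phi$. In spherical symmetry, the Weyl tensor is determined by the Ricci tensor and by
\begin{equation}\label{ms}
\frac{2M_{MS}}{r^3}=e^{\delta\psi}\left[e^{-2z}+\frac{(P-\delta/2)(Q-\delta/2)}{h}\right].
\end{equation}
The bounds already obtained make all of these $O(V)$.

A causal curve on or outside ${\cal H}_b$ with bounded $\psi$ stays in a compact subset of the smooth region, so it can be extended. Every inextendible one thus reaches $\psi=\infty$, where ${\cal R}>4V$ diverges. Its proper time is finite, because $d\tau\le\sqrt h\,e^{-\delta\psi/2}d\psi$. The affine parameter $\ell$ of ${\cal H}_b$ obeys $d\ell/d\psi\propto\exp\int(\nu+k)\,d\psi$ with $k\to0$, so ${\cal H}_b$ is complete. This proves part (a). In particular, no singularity is visible from outside the black hole before the Big Rip.

\emph{The mass.} On ${\cal H}_b$ we have $R\to1$, so Eq.~(\ref{main}) follows from the definition of $R$ and Eq.~(\ref{ms}). In particular $r_b\to0$. By the second of Eqs.~(\ref{ee1}), $r_b$ is a strictly convex function of $\ell$. A strictly convex function on a half-line that tends to zero has negative derivative everywhere. Hence $r_v<0$ on all of ${\cal H}_b$.

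Also $r_u<0$ there, because $\xi_b<0$ and so $Q<0$. Equations (\ref{ee1}) then give
\begin{equation}
\partial_vM_{MS}=\tfrac12r^2V\,r_v+r^2\Omega^{-2}r_u\,\phi_v^2<0 ,
\end{equation}
which proves part (b).

\emph{Apparent horizons.} These are the spheres where $P=\delta/2$ or $Q=\delta/2$. On each slice, $P$ and $Q$ are below $\delta/2$ at ${\cal H}_b$ and, for small $\theta$, above it at large $z$. So both kinds exist at all times.

At late times $P,Q=O(\sigma)$ on the strip, while $P,Q=O(z)$ in the far region. The apparent horizons therefore lie in the far region, with $z$ bounded away from zero. By Eq.~(\ref{yto0}), they converge to the unique $z_A$ with $P_0(z_A)=\delta/2$. Their radii divided by $r_b$ tend to $e^{z_A}$. This proves part (d) and completes the proof of the theorem.

\section{Discussion and conclusions}

Let $t$ and $H$ be the time and Hubble parameter of the FRW solution (\ref{frw}) at the same value of $\phi$. By Eq.~(\ref{main}), the irreducible mass $M_b=r_b/2$ obeys
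\begin{equation}\label{law}
M_b\sim\frac{1}{H\sqrt{3(1-w)|1+3w|}}=\frac{\sqrt3\,|1+w|}{2\sqrt{(1-w)|1+3w|}}\,(t_{rip}-t).
\end{equation}
The coefficient does not depend on the initial data. The linear decrease predicted in \cite{babi} thus survives the backreaction, but the test-field value $M_bH=1/4$ does not. Even as $w\to-1$ the correct value is $1/\sqrt{12}$, that of the Nariai black hole.

The proof also describes the earlier history. For small $\delta$, Eqs.~(\ref{Gam}) and (\ref{Gsds}) and Lemma 2 show that the SdS mass parameter $M=\mu e^{-\delta\psi/2}$ satisfies
\begin{equation}
\frac{dM}{d\psi}=-\frac\delta2\,e^{-\delta\psi/2}\,\big[\alpha+O(\epsilon)+O(\delta)\big].
\end{equation}
This is the slow-roll law of \cite{gkt} with the sign of the kinetic term reversed, now with a controlled error over the whole evolution. For $R_b\ll R_c$ its leading term is the accretion rate of \cite{babi}.

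Meanwhile $\mu=1/3-\sigma^2/2$ increases. The black hole shrinks, but the cosmological horizon shrinks faster. In this relative sense the black hole does grow, and the horizons do converge, as Gao \emph{et al.} anticipated. However, the convergence takes until the Big Rip. The mechanism is that $\gamma<1$ for a phantom field: the expansion stretches the region between the horizons faster than the Nariai instability can steepen it. The same competition underlies topological inflation \cite{top}.

The result has limitations. It is classical and spherically symmetric, and it concerns an open set of data, not all data. For a small initial black hole we need $|1+w|$ to be below a threshold that depends on its mass, and the compactness argument does not give this threshold numerically. A stellar black hole with, say, $w=-1.05$ is therefore not covered. We say nothing about the interior beyond $\xi=-Y$. Finally, the solution (\ref{KS}) exists for all $w>-5/3$, but the inequality $\nu+2\gamma>1$ in Eq.~(\ref{gap}) fails below $w\simeq-1.52$, and we have not treated $w<-3/2$.

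Within these limits, the behavior found in \cite{gao} is a feature of the special metrics used there. It does not follow from the backreaction of phantom energy, and Cosmic Censorship gives no argument against a phantom field in the solutions constructed here.

\end{document}
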